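\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sy}{\mathrm{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Endomorphisms of Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every surjective endomorphism of the Hilbert scheme of $n\geq 2$ points on a smooth complex projective surface is \'etale, and we determine its form when the surface is neither K3 nor abelian. Non-invertible ones exist exactly when the automorphism group of the surface contains a non-zero abelian variety. For a regular surface $X$ and $n\geq 3$ we show that every surjective morphism $X^{[m]}\to Y^{[n]}$ is an isomorphism, and is natural unless $X$ is K3. We also construct a surjective morphism between Hilbert squares of irregular surfaces which is not \'etale.
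\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, $X$ and $Y$ are smooth complex projective surfaces, $n\geq 2$, and $X^{[n]}$ is the Hilbert scheme of $n$ points. The isomorphisms $g^{[n]}\colon X^{[n]}\to Y^{[n]}$ that come from isomorphisms $g\colon X\to Y$ are called \emph{natural}. A surjection $X\to Y$ which is not invertible gives only a rational map of Hilbert schemes. We ask here which surjective \emph{morphisms} between Hilbert schemes exist.

Much is known about isomorphisms. Belmans, Oberdieck and Rennemo \cite[Theorem~1]{BOR} proved that for $X$ weak Fano or of general type all automorphisms of $X^{[n]}$ are natural, with one exception: $(C_1\times C_2)^{[2]}$ carries the involution
\[ (x_1,y_1)+(x_2,y_2)\longmapsto (x_1,y_2)+(x_2,y_1), \]
which we call a \emph{swap}. Hayashi \cite{Hay} treated a class of rational surfaces. Following examples of Sasaki \cite{Sas} and Girardet \cite{Gir}, Bansal, Sarkar and Vats \cite{BSV} classified the surfaces for which $X^{[n]}$ has a non-natural automorphism preserving the divisor of non-reduced subschemes. Sarkar \cite{Sar} then showed that every automorphism preserves this divisor unless $X$ is K3 or abelian, and that $X^{[n]}$ determines $X$ unless $X$ is K3.

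Our first result removes the assumption that the map is invertible, for every surface.

\begin{thm}\label{thm1}
Every surjective morphism $f\colon X^{[n]}\to X^{[n]}$ is \'etale. If $X$ is neither K3 nor abelian, then there is a morphism $\tau\colon X^{[n]}\to\Aut(X)$ such that
\[ f(Z)=\tau(Z)\cdot Z\qquad\text{for all } Z\in X^{[n]}, \]
possibly after composing $f$ with a swap when $n=2$ and $X$ is a product of curves.
\end{thm}

The natural automorphisms correspond to constant $\tau$. K3 and abelian surfaces must be left out of the second assertion, since for them automorphisms need not preserve the non-reduced subschemes \cite{Bea2,Sar}.

\begin{cor}\label{cor}
The Hilbert scheme $X^{[n]}$ has a non-invertible surjective endomorphism if and only if $\Aut(X)$ contains a non-zero abelian variety. Suppose that it contains none, which is the case if $X$ is weak Fano, or of general type, or more generally if $(K_X^2,c_2(X))\neq(0,0)$. If $X$ is not K3, then up to a swap every surjective endomorphism of $X^{[n]}$ is a natural automorphism.
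\end{cor}

When $X$ is regular, that is $q(X)=0$, the target may be a different Hilbert scheme.

\begin{thm}\label{thm2}
Let $X$ be regular and let $f\colon X^{[m]}\to Y^{[n]}$ be a surjective morphism. Then $m=n$. If $n=2$ and $b_2(Y)=1$, assume that also $b_2(X)=1$. Then $f$ is an isomorphism, and unless $X$ is K3 it is natural up to a swap.
\end{thm}

The two theorems suggest that all surjections between Hilbert schemes are \'etale. This is false.

\begin{prop}\label{example}
For every Jacobian $J$ of a curve of genus $2$ there are a surface $X$ with ample canonical bundle and a surjective morphism $X^{[2]}\to J^{[2]}$ which contracts a divisor.
\end{prop}

We do not know whether the assumption on $b_2$ in Theorem~\ref{thm2} is needed. The following also remains open in general.

\begin{question}
Is every finite morphism $X^{[n]}\to Y^{[n]}$ \'etale?
\end{question}

For $n\geq 3$ much of this rigidity comes from the source alone.

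\begin{thm}\label{thm3}
Let $X$ be regular and not K3, let $n\geq 3$, and let $M$ be any smooth projective variety with $b_2(M)\geq 3$. Every surjective morphism $X^{[n]}\to M$ either factors through the symmetric product, or is the quotient by a finite group of natural automorphisms acting freely.
\end{thm}

Some condition on $M$ is necessary, as finite maps to $\p^{2n}$ show.

The plan of descending to the symmetric product, lifting to $X^n$ and splitting is taken from \cite{BOR}. There the descent uses that an automorphism fixes the canonical class. A ramified map does not, and we use intersection numbers and extremal rays instead. The theorems on isomorphisms quoted above do not enter the proofs.

\section{Preliminaries}
We write $\epsilon\colon X^{[n]}\to X^{(n)}$ for the Hilbert--Chow morphism, $\rho\colon X^n\to X^{(n)}$ for the quotient map, $p_i$ for the projections of $X^n$ and $\Delta_{ij}\subset X^n$ for the diagonals. The fibre of $\epsilon$ over a cycle with $k$ points in its support is irreducible of dimension $n-k$ \cite{Bri}. Let $E=E_X$ be the exceptional divisor, $\delta=E/2=-c_1(\CO^{[n]})$, and let $\ell$ be the class of a general exceptional line, so that $\delta\cdot\ell=-1$. We have
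\[ \HH^2(X^{[n]},\BQ)=\HH^2(X,\BQ)\oplus\textstyle\bigwedge^2\HH^1(X,\BQ)\oplus\BQ\delta, \]
where $D\in \HH^2(X)$ stands for the class induced by $\sum p_i^*D$. The canonical class of $X^{[n]}$ is $K=K_X$. The symbols $D^2$, $KD$, $K^2$ denote intersection numbers on $X$. The curves contracted by $\epsilon$ are those in the extremal ray spanned by $\ell$. So a morphism $f$ to a projective variety factors through $\epsilon$ if and only if $f_*\ell=0$.

Pullback along a surjective morphism of smooth projective varieties is injective on rational cohomology. A surjective endomorphism of a projective variety is finite, and it is \'etale if the variety is smooth of non-negative Kodaira dimension \cite[\S2]{Fuj}. The latter applies to $X^{[n]}$ if $X$ is not ruled. Here and below, ruled means birationally ruled.

\begin{lemma}\label{support}
Let $f\colon X^{[n]}\to M$ be a finite surjection onto a smooth variety. Suppose that $\epsilon'\circ f=\bar f\circ\epsilon$, where $\epsilon'\colon M\to\bar M$ has connected fibres and $\bar f\colon X^{(n)}\to\bar M$ is finite. Then every fibre of $\epsilon$ maps onto a fibre of $\epsilon'$. In particular, cycles with the same image under $\bar f$ have supports of the same cardinality.
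\end{lemma}
\begin{proof}
The preimage of a fibre of $\epsilon'$ is a finite disjoint union of fibres of $\epsilon$. As $f$ is finite and flat, each of them has open and closed image.
\end{proof}

\begin{lemma}\label{curves}
\begin{enumerate}
\item[(a)] Let $Z_u$ be subschemes of length $j<n$ with non-constant support, parametrized by a smooth projective curve. Let $Z'$ of length $n-j$ be disjoint from all $Z_u$, and let $c$ be the class of $u\mapsto Z_u\sqcup Z'$. Then $c-\ell$ is effective.
\item[(b)] If $D$ is a $\BQ$-divisor and $D-\delta$ is nef, then $D^2\geq n-1$ and $DC\geq n-1$ for every curve $C$, so $D$ is ample. If $C$ is smooth of genus $1$, then $DC\geq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Move $Z'$ to a reduced subscheme which meets some $Z_u$ but not the general one. Let $c'$ be the class of the closure of the resulting curve. Along it the map $\CO^{[n]}\to\CO^{[j]}\oplus\CO^{\oplus(n-j)}$ is injective and not surjective. Hence $\delta\cdot c'>\delta\cdot c$, while $\epsilon_*c'=\epsilon_*c$. So $c=c'+k\ell$ with $k\geq1$.

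(b) Adding $n-1$ fixed distinct points maps the blow-up of $X$ in these points to $X^{[n]}$, and $\delta$ pulls back to the exceptional divisor. Choosing the points on $C$ gives the first two inequalities. A base point free pencil of degree $n$ on an elliptic curve has $2n$ ramification points, so $\delta$ has degree $n$ on it. This gives the third.
\end{proof}

For $v\in\HH^2(X^{[n]},\BC)$ put $P_X(v)=\frac1{(2n)!}\int v^{2n}$. We write $\chi'=\chi(\CO_X)-2$. The next formula is a rearrangement of a result of Ellingsrud, G\"ottsche and Lehn.

\begin{prop}\label{formula}
For $D\in\HH^2(X,\BC)$ and $r\in\BC$, the number $P_X(D-r\delta)$ is the coefficient of $y^n$ in $\exp(\sum_{k\geq1}h_ky^k)$, where
\begin{align*}
h_1&=\tfrac12D^2-(n-1)r^2,\\
h_2&=-\tfrac16r^3KD+\tfrac1{24}(6\chi'-K^2)r^4,\\
h_3&=\tfrac{11}{120}r^5KD+\tfrac1{720}(37K^2-120\chi')r^6,
\end{align*}
and every $h_k$ with $k\geq2$ is a universal linear combination of $r^{2k-1}KD$, $r^{2k}K^2$ and $r^{2k}\chi'$.
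\end{prop}
\begin{proof}
Lehn \cite{Lehn} expresses multiplication by $D$ and $\delta$ through Nakajima's operators, by formulas which involve only $K$ and the ring $\HH^*(X)$ with its trace. Hence $P_X(D-r\delta)$ is a universal polynomial in $r,D^2,KD,K^2,\chi'$, and we may assume that $D$ is a divisor and $r\in\BZ$. By \cite[Theorem~5.3]{EGL}, with $z=u(1+u)^{r^2-1}$,
\[ \sum_n\chi(X^{[n]},D-r\delta)z^n=(1+u)^{\chi(D)}\Big(\frac{(1+u)^{r^2}}{1+r^2u}\Big)^{\chi(\CO_X)/2}A_r^{KD-K^2/2}B_r^{K^2} \]
for universal series $A_r,B_r$. Their first terms, see also \cite{Joh}, are
\begin{align*}
A_r&=1+(\tfrac16r-\tfrac16r^3)z^2+(\tfrac15r-\tfrac58r^3+\tfrac{17}{40}r^5)z^3+\cdots,\\
B_r&=1+(\tfrac1{24}r^2-\tfrac1{24}r^4)z^2+(\tfrac{29}{360}r^2-\tfrac{31}{144}r^4+\tfrac{97}{720}r^6)z^3+\cdots.
\end{align*}
Replace $(D,r,z)$ by $(ND,Nr,z/N^2)$ and let $N\to\infty$. With $z=ye^{r^2y}$, the generating series of the numbers $P_X(D-r\delta)$ becomes
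\[ \Phi=e^{yD^2/2}\Big(\frac{e^{r^2y}}{1+r^2y}\Big)^{\chi(\CO_X)/2}\exp\sum_{k\geq2}\big(a_kr^{2k-1}KD+b_kr^{2k}K^2\big)z^k, \]
where $(a_2,a_3)=(-\frac16,\frac{17}{40})$ and $(b_2,b_3)=(-\frac1{24},\frac{97}{720})$. The change of variables $[z^n]\Phi=[y^n]\,e^{-nr^2y}(1+r^2y)\Phi$ gives the claim.
\end{proof}

In particular
\begin{equation}\label{lead}
n!\,P_X=h_1^n+n(n-1)h_1^{n-2}h_2+O(r^5),
\end{equation}
and $h_2$ vanishes identically only if $X$ is K3. A class $D\in\HH^2(X,\BC)$ with $D^2=0$ has vanishing $(n+1)$-st power on $X^{[n]}$. Part (a) below is a partial converse.

\begin{lemma}\label{null}
\begin{enumerate}
\item[(a)] If $X$ is not K3 and $(D-r\delta)^{n+1}=0$, then $r=0$ or $D\in\BC K$.
\item[(b)] Let $N\subset\HH^2(X,\BC)$ be a subspace which is not totally isotropic. If $P_X$ is the $n$-th power of a quadratic form on $N\oplus\BC\delta$, then $h_2$ vanishes there.
\end{enumerate}
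\end{lemma}
\begin{proof}
(a) The polynomial $P_X$ vanishes to order at least $n$ at $v=D-r\delta$. Suppose that $D\notin\BC K$. Then $h_1$, $r$ and $KD$ (omitted if $K\equiv0$) are part of a coordinate system near $v$. In these coordinates $n!P_X$ is monic of degree $n$ in $h_1$, with no term of degree $n-1$. Hence $h_1(v)=0$, and the coefficient of $h_1^{n-2}$, a multiple of $h_2$, vanishes to order $2$ at $v$. If $r\neq0$ this forces $K\equiv0$ and $\chi'=0$, so that $X$ is K3.

(b) If $n!P_X=Q^n$, then by \eqref{lead} we have $Q\equiv h_1 \pmod{r^3}$ up to a root of unity. So $Q=h_1$, and then the quartic form $h_2$ is divisible by $r^5$.
\end{proof}

Let $X$ be regular and let $f\colon X^{[n]}\to M$ be a surjection onto a smooth projective variety. We set
\[ V=f^*\HH^2(M,\BQ),\qquad V_0=V\cap\HH^2(X,\BQ). \]
We have $V=V_0$ if and only if $f_*\ell=0$. Otherwise, pulling back an ample class shows that $V=V_0\oplus\BQ v_1$ with $v_1=D_1-\delta$ nef. Note that $V_0$ is a Hodge substructure. If it is totally isotropic, then it is of type $(1,1)$ and has dimension at most $1$ by the Hodge index theorem.

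\begin{lemma}\label{dimension}
If $b_2(M)\geq2$, then $\dim M=2n$.
\end{lemma}
\begin{proof}
Otherwise $P_X$ vanishes on $V$. Then $V_0$ is totally isotropic, so $V$ is spanned by $v_1$ and a non-zero divisor class $D_0$ with $D_0^2=0$. The coefficient of $s^n$ in $P_X(sD_0+v_1)$ is $(D_0D_1)^n/n!$. It is non-zero because $D_1$ is ample, a contradiction.
\end{proof}

\section{The basic strategy}\label{basic}
We begin with a short proof of Theorem~\ref{thm1} in the case where
\begin{itemize}
\item $X$ is simply connected and not K3,
\item $b_2(X)\geq3$.
\end{itemize}

\medskip
\noindent\emph{Step 1.} (Reduction to the symmetric product)
The cone $\{D^2=0\}$ is irreducible and spans $\HH^2(X,\BC)$. By Lemma~\ref{null}(a) its image under $f^*$ lies in $\HH^2(X,\BC)$ or in $\BC K+\BC\delta$. The second space is too small. So $f^*$ preserves $\HH^2(X)=\ell^\perp$, and $f_*\ell$ is a multiple of $\ell$. Hence $f$ descends to a surjective, and therefore finite, endomorphism $\bar f$ of $X^{(n)}$.

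\medskip
\noindent\emph{Step 2.} (Lifting)
By Lemma~\ref{support} the map $\bar f$ preserves the cardinality of supports. The complement of the diagonals in $X^n$ is simply connected, so $\bar f$ lifts to it. As $X^n$ is normal and $\rho$ is finite, the lift extends to a morphism $F=(F_1,\ldots,F_n)\colon X^n\to X^n$.

\medskip
\noindent\emph{Step 3.} (Splitting)
We argue as in \cite{Ogu} and \cite[\S3]{BOR}. Every line bundle on $X^n$ is an exterior product. So $F_i$ is a product of contractions $X\to X_j$ followed by a finite map $\prod_jX_j\to X$. If two of the $X_j$ were curves, they would be rational and we would have $b_2(X)\leq2$. Hence $F=g_1\times\cdots\times g_n$ up to a permutation. Since $\bar f$ preserves the cardinality of supports, the $g_i$ are all equal and injective. So $f$ is a natural automorphism.

\section{The general case}
Step 1 needs new arguments when $b_2\leq 2$ or $q>0$. Steps 2 and 3 need them when the fundamental group is not trivial, and there we first prove that $f$ is \'etale. We say that $f\colon X^{[n]}\to Y^{[n]}$ \emph{descends finitely} if it is finite and $\epsilon\circ f=\bar f\circ\epsilon$ for a finite morphism $\bar f\colon X^{(n)}\to Y^{(n)}$.

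\subsection{Reduction to the symmetric product: regular surfaces}
We will use Proposition~\ref{quotient} from Section~\ref{images}, whose proof is independent of the present section. If $Y$ is regular and $b_2(Y)\leq2$, then $\chi(\CO_Y)=1$ and $K_Y^2=10-b_2(Y)$.

\begin{lemma}\label{plane}
If $Y$ is regular, $b_2(Y)=1$ and $n\geq3$, then $\alpha^{n+1}\neq0$ for every non-zero $\alpha\in\HH^2(Y^{[n]},\BQ)$.
\end{lemma}
\begin{proof}
The ring $\HH^*(Y,\BQ)$, with its trace and canonical class, is isomorphic to that of $\p^2$. By Lehn's formulas we may assume $Y=\p^2$. The collinear subschemes form the $\p^n$-bundle $\p(\Sym^nT)$, where $T$ is the tangent bundle of the dual plane. Suppose $\alpha^{n+1}=0$. If $\alpha$ were non-zero on the fibres, some $\BQ$-twist of $\Sym^nT$ would have vanishing Chern classes. This is impossible as $c_1(T)^2\neq4c_2(T)$. So $\alpha$ is a multiple of $(n-1)H-\delta$, where $H$ is a line. This class is the pullback of the Pl\"ucker class under the morphism $Z\mapsto\HH^0(I_Z(n-1))$, which is generically injective for $n\geq3$. Hence $\alpha=0$.
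\end{proof}

\begin{prop}\label{regular}
Let $f\colon X^{[n]}\to Y^{[n]}$ satisfy the assumptions of Theorem~\ref{thm2}. If $X$ is K3, then $f$ is an isomorphism. Otherwise $f$ descends finitely.
\end{prop}
\begin{proof}
The surface $Y$ is regular, and $P_X\circ f^*=\deg(f)P_Y$. Suppose that $X$ is K3 or that $V=V_0$. Then $P_Y$ is the $n$-th power of a quadratic form, so $Y$ is K3 by Lemma~\ref{null}(b). The symplectic form of $Y^{[n]}$ pulls back to the form induced by a non-zero $2$-form $\sigma$ on $X$. That form is non-degenerate on $(X\setminus\operatorname{div}\sigma)^{[n]}$ by \cite[\S6]{Bea}, so $f$ is \'etale there. Thus $f_*\ell\neq0$, and $V=V_0$ never occurs. If $X$ is K3, then $f$ is an \'etale cover of a simply connected variety, hence an isomorphism.

Assume now that $X$ is not K3. We show that the hyperplane $\Lambda=(f^*)^{-1}\HH^2(X,\BC)$ equals $\HH^2(Y,\BC)$. If $b_2(Y)\geq3$ this follows as in Step 1 of Section~\ref{basic}. For the other cases note that $P_Y|_\Lambda$ is the $n$-th power of a quadratic form, and that all its zeros $\alpha$ satisfy $\alpha^{n+1}=0$.

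\smallskip
\noindent\emph{The case $n\geq3$, $b_2(Y)\leq2$.}
By Lemma~\ref{plane} and Proposition~\ref{quotient} the map $f$ is \'etale, so $K_Y\in\Lambda$. This settles $b_2(Y)=1$. If $b_2(Y)=2$, then $\Lambda$ is spanned by $K_Y$ and a zero of $P_Y|_\Lambda$. By Lemma~\ref{null}(a) it is $\HH^2(Y,\BC)$ or $\BC K_Y\oplus\BC\delta$, and Lemma~\ref{null}(b) excludes the latter.

\smallskip
\noindent\emph{The case $n=2$, $b_2(Y)=2$.}
Choose coordinates on $\HH^2(Y,\BC)$ with $D^2=2xy$ and $K_YD=-2x-2y$. Then
\[ 24P_Y=12(xy-r^2)^2+8r^3(x+y)-14r^4, \]
and the line $\p(\Lambda)$ meets this plane quartic only in singular points. A singular point with $r=1$ has $x=y$, $3x^3-3x+1=0$ and $6x^2-6x+1=0$. This is impossible, as the cubic is irreducible over $\BQ$. So the singular points are $(x:y:r)=(1:0:0)$ and $(0:1:0)$. Both are ordinary cusps, so no line meets the quartic in just one of them. Hence $\p(\Lambda)$ is the line $r=0$.

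\smallskip
\noindent\emph{The case $n=2$, $b_2(X)=b_2(Y)=1$.}
On both Hilbert schemes put $\phi=-K/3-\delta$. Then $8P(x\phi+u\delta)=u^2(2x^2-u^2)$, so $f^*\delta=a\delta$ and $f^*\phi=\pm a\phi$ for some $a\neq 0$. The minus sign gives $f^*K_Y=-a(K_X+6\delta)$. As $(K_X/6)^2<1$, no non-zero multiple of this class is nef by Lemma~\ref{curves}(b). But one of $\pm K_Y$ is nef. So the sign is plus, and $f^*K_Y=aK_X$.

\smallskip
In all cases $f_*\ell$ is a non-zero multiple of $\ell$, so $f$ induces a morphism $\bar f$ of symmetric products. Let $H$ be ample on $Y$. Then $D=\bar f^*H$ is nef and big on $X$, and it remains to show that it is ample. Suppose $DC=0$ for an irreducible curve $C$. Then $f$ maps all subschemes supported on $C$ into one fibre of $\epsilon$, which has dimension at most $n-1$. For $n\geq3$ this is impossible, since $f$ is finite by Proposition~\ref{quotient}. For $n=2$ it implies that $v_1^2$ vanishes on the surface $\p(T_X|_C)\subset E$. But this number is $4D_1C+K_XC$. It is positive, because $D_1C\geq1$ by Lemma~\ref{curves}(b) and because $C^2<0$ gives $K_XC\geq-1$.
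\end{proof}

\subsection{Reduction to the symmetric product: irregular surfaces}
Let $X$ be irregular and not abelian. Let $\pi\colon X\to S$ be the Iitaka fibration if $X$ has positive Kodaira dimension, and the Albanese map onto its image otherwise. It has connected fibres, and if $X$ is ruled then $\pi$ is the ruling.

\begin{lemma}\label{vertical}
For every surjective endomorphism $f$ of $X^{[n]}$, the class $f_*\ell$ is contracted by $X^{[n]}\to S^{(n)}$.
\end{lemma}
\begin{proof}
In positive Kodaira dimension this map is given by the space of pluricanonical forms $\HH^0(X^{[n]},kK)=\Sym^n\HH^0(X,kK)$ for suitable $k$. Pullback by $f$ is bijective on this space, so $f$ maps fibres to fibres.

In the other cases let $\omega$ be a holomorphic $1$-form on $X$ and put $\omega_i=p_i^*\omega$. The form
\[ \sqrt{-1}\sum_{i<j}(\omega_i-\omega_j)\wedge(\bar\omega_i-\bar\omega_j) \]
defines a class $\eta$ on $X^{[n]}$ which is non-negative on curves and satisfies $\eta^n=0$. Modulo $\bigwedge^2\HH^1$, which vanishes on rational curves, $\eta$ is the class induced by $n\sqrt{-1}\,\omega\wedge\bar\omega$. So it suffices to show, for every $\omega$, that $v=f^*\eta$ has degree zero on $\ell$. Suppose that $r=v\cdot\ell>0$. By Lemma~\ref{curves}(a), $v$ has positive degree on every curve $\{x\sqcup Z'\mid x\in C'\}$ with $Z'$ disjoint from $C'$.

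If $X$ is ruled or not minimal, it contains a smooth rational curve $C$ and a curve $C'$ disjoint from it. The class $\delta$ has degree $j-1$ on the lines of $C^{[j]}\cong\p^j$. Since $v$ is non-negative on the lines of $C^{[n]}$, it has degree at least $r$ on the lines of $C^{[n-1]}\times C'$. Then $v^n$ is positive on $C^{[n-1]}\times C'$, contradicting $v^n=0$.

Otherwise $X$ is bielliptic. Write $v=D+\theta-r\delta$ with $\theta\in\bigwedge^2\HH^1$. As $b_1(X)=2$ we have $\theta^2=0$, so $(v-\theta)^{n+1}=0$. Lemma~\ref{null}(a) gives $D=0$. Then $v$ has degree zero on the curve above when $C'$ is a fibre of $\pi$, again a contradiction.
\end{proof}

\begin{prop}\label{irregular}
If $X$ is irregular and not abelian, then every surjective endomorphism $f$ of $X^{[n]}$ descends finitely.
\end{prop}
\begin{proof}
The map $f_*$ is an automorphism of the cone of curves, so $c=f_*\ell$ spans an extremal ray. We must show that it is the ray of $\ell$. Suppose not. Then $c-\ell$ is not effective. The divisor $E'=f(E)$ is covered by the images of the exceptional lines. Let $\gamma\colon\p^1\to E'$ be a general one. The support of $\gamma(u)$ is not constant, but its image in $S^{(n)}$ is constant by Lemma~\ref{vertical}.

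Suppose that $\gamma(u)$ meets at least two fibres of $\pi$. Then $\gamma(u)=Z_u\sqcup Z_u'$, where $Z_u$ has non-constant support in one fibre and $Z'_u$ avoids this fibre. So $c$ is the sum of the classes of $Z_u\sqcup Z'_0$ and $Z_0\sqcup Z_u'$, which contradicts Lemma~\ref{curves}(a). Hence $E'$ consists of subschemes supported in a single fibre. These form a locus of dimension at most $n+1$, so $2n-1\leq n+1$ and $n=2$. Let $C$ be a general fibre of $\pi$.

If $E'=E$, then $C\cong\p^1$ and $\gamma$ lies on the Hirzebruch surface $\p(T_X|_C)$ of degree $2$. It is not the negative section, so $c-\ell$ is effective, a contradiction. Therefore $S$ is a curve and $E'$ is the closure of the union of the surfaces $C^{(2)}$. These are uniruled, so $C$ has genus $0$ or $1$. In genus $0$, all curves on $C^{(2)}\cong\p^2$ lie in the ray of $c$. Then $\epsilon$ contracts a surface in $f^{-1}(C^{(2)})$ to a point, which is impossible.

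So $C$ has genus $1$. Thus $X$ is not ruled and $f$ is \'etale. The ray of $c$ is that of the pencils of degree $2$ on $C$, which does not depend on $f$. Applying the argument to $f^2$ shows that $f_*c$ is a multiple of $\ell$ or of $c$, and by injectivity of $f_*$ it is a multiple of $\ell$. Lemma~\ref{support} for $f^2$ now gives $f^{-1}(E)=E'$, and $f^*E=E'$ as $f$ is \'etale. But $E$ is divisible by $2$, whereas $E'$ meets a general exceptional line transversally in one point, the direction of the fibre. This is a contradiction.
\end{proof}

\subsection{Ramification}\label{ram}
In Sections~\ref{ram}--\ref{split} we assume that $f\colon X^{[n]}\to Y^{[n]}$ descends finitely, and that $X$ is regular or $X=Y$.

By Lemma~\ref{support} the map $\bar f$ preserves the cardinality of supports. So $f^*E_Y=aE_X$ for some $a\geq1$, and $\bar f(nx)=n\bar g(x)$ for a finite morphism $\bar g\colon X\to Y$. Away from the diagonals, $Y^n\to Y^{(n)}$ pulls back to an $\Sy_n$-torsor on $X^n$. As the diagonals have codimension $2$, it extends to an \'etale torsor $U\to X^n$, with a finite morphism $F\colon U\to Y^n$.

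Let $u\in U$ lie over $(x,\ldots,x)$, and identify a neighbourhood of $u$ with its image in $X^n$. There we have
\[ F\circ\sigma=\psi(\sigma)\circ F\qquad(\sigma\in\Sy_n) \]
for a homomorphism $\psi\colon\Sy_n\to\Sy_n$. Near $u$ each diagonal maps to exactly one diagonal of $Y^n$, and all of these occur because $F$ is open. So $F$ induces a bijection between the two sets of diagonals.

\begin{prop}\label{etale}
The morphisms $f$ and $F$ are \'etale. For a suitable $u$ over $(x,\ldots,x)$ we have $\psi=\mathrm{id}$.
\end{prop}
\begin{proof}
Let $\Delta'\subset U$ be the component through $u$ of the preimage of a diagonal. To fix notation, say that it lies over $\Delta_{12}$ and maps to $\Delta_{12}\subset Y^n$. Off the other diagonals, $f$ lifts $F$ to a morphism between the blow-ups along $\Delta'$ and $\Delta_{12}$, with multiplicity $a$ along the exceptional divisor. Hence the leading term of $F$ in the normal direction is a homogeneous map
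\[ p_1^*T_X|_{\Delta'}\longrightarrow F_1^*T_Y|_{\Delta'} \]
of degree $a$, which has no non-trivial zeros outside a subset of codimension $2$ in $\Delta'$. Its resultant is a section of $a^2p_1^*K_X-aF_1^*K_Y$, and therefore vanishes nowhere. Restricting to the small diagonal gives
\begin{equation}\label{canonical}
\bar g^*K_Y\equiv aK_X .
\end{equation}

Suppose $a\geq2$. If $K_X\equiv0$, then $K_Y\equiv0$ and $f$ is unramified, a contradiction. Otherwise $(1-a)K_X$ is the class of the non-zero ramification divisor of $\bar g$, so $X$ is ruled. In local coordinates all differences $F_i-F_j$ vanish to order at least $2$ at $u$. So $dF_u$ is unchanged by permutations of the target, and hence by permutations of the source. Thus all partial differentials $\partial_jF_1$ at $u$ equal $\frac1nd\bar g$, which is invertible for general $x$. Take a rational curve through $x$, smooth at $x$, in the first factor, and fix the last $n-2$ coordinates. Then $F_1$ gives a morphism $\p^1\times X'\to Y$, with $X'$ an \'etale cover of $X$, which is non-constant on $\p^1$ and surjective on $X'$. An ample class of $Y$ pulls back to a class with positive cube, which is absurd. Hence $a=1$.

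It follows that $\psi$ sends the transposition fixing a diagonal to the transposition fixing its image. So $\psi$ is an automorphism preserving transpositions, hence inner, and we can choose $u$ with $\psi=\mathrm{id}$. By equivariance, on $T_{X,x}\otimes\BC^n$ we have
\begin{equation}\label{dF}
dF_u=A\otimes(1-\Pi)+d\bar g\otimes\Pi,
\end{equation}
where $\Pi$ is the averaging projector of $\BC^n$. The map $A$ is invertible, since its determinant is the resultant above. By \eqref{canonical} the map $\bar g$ is \'etale. So $\bar f$ is a local isomorphism along the small diagonal, and $\deg f=\deg\bar g$.

If $X$ is regular, then $\bar f^*=\bar g^*$ on $\HH^2(Y)$. So $f^*K_Y\equiv K_X$ and $f$ is \'etale. Now let $X=Y$. We may assume that $X$ is ruled. If $\chi(\CO_X)\neq0$, then $\deg\bar g=1$ and $f$ is an automorphism. Otherwise $X$ is ruled over an elliptic curve, and $X$, $X^{(n)}$, $X^{[n]}$ have fundamental group $\BZ^2$. The small diagonal induces multiplication by $n$, so $f_*=\bar g_*$ on this group. Thus the image of $f_*$ has index $\deg f$, and $f$ is \'etale. Finally $F$ is \'etale by purity of the branch locus.
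\end{proof}

\subsection{Lifting}
\begin{prop}\label{lift}
The map $\bar f$ lifts to an $\Sy_n$-equivariant \'etale morphism $F\colon X^n\to Y^n$.
\end{prop}
\begin{proof}
It suffices to show that the torsor $U$ is trivial. Let $G=\pi_1(X,x)$. As in \cite[\S4.2]{BOR}, the locus of reduced cycles in $X^{(n)}$ has fundamental group $G^n\rtimes\Sy_n$, where $\Sy_n$ is the local fundamental group at $nx$. The monodromy of $U$ is the restriction to $G^n$ of a homomorphism $G^n\rtimes\Sy_n\to\Sy_n$ which is the identity on $\Sy_n$.

For $n\geq3$ we use centralizers, as in \cite[\S4.3]{BOR}. The image of the first factor $G$ centralizes the stabilizer of $1$ in $\Sy_n$. So it is trivial for $n\geq4$, and contained in $\langle(23)\rangle$ for $n=3$. It also commutes with its conjugate under $(12)$, so it is trivial for $n=3$ as well.

For $n=2$ the torsor corresponds to $L\boxtimes L$, for a $2$-torsion line bundle $L$ on $X$. The endomorphism $(1,-1)$ of $T_U=F_1^*T_Y\oplus F_2^*T_Y$ descends to an isomorphism $T_{X^2}\cong T_{X^2}\otimes(L\boxtimes L)$. Suppose $L$ is non-trivial. Then $\HH^0(L)=0$, so the diagonal entries of this isomorphism vanish, and $p_1^*T_X\cong p_1^*L\otimes p_2^*(T_X\otimes L)$. Hence $T_X\cong L^{\oplus2}$. Then $X$ has trivial canonical bundle and $c_2=0$, so it is abelian and $T_X$ is trivial. This is a contradiction.
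\end{proof}

\subsection{Splitting the morphism}\label{split}
\begin{prop}\label{splitting}
Up to a swap, there are an isomorphism $g\colon X\to Y$, an abelian variety $T\subset\Aut(Y)$ and a morphism $t\colon X\to T$ such that
\[ f(Z)=t(x_1)\cdots t(x_n)\cdot g(Z),\qquad\text{where }\epsilon(Z)=x_1+\cdots+x_n. \]
If $X$ is regular we can take $T$ trivial.
\end{prop}
\begin{proof}
Let $e\in\End(T_{X^n})$ be the projector onto the first summand of $T_{X^n}\cong\bigoplus F_i^*T_Y$. Write it as a matrix $(e_{ij})$ for the decomposition $\bigoplus p_i^*T_X$. By the K\"unneth formula,
\[ e_{ii}\in\End(T_X),\qquad e_{ij}\in\HH^0(T_X)\otimes\HH^0(\Omega_X)\quad(i\neq j). \]
Let $I\subset\End(T_X)$ be the image of $\HH^0(T_X)\otimes\HH^0(\Omega_X)$. It is a two-sided ideal. Formula \eqref{dF} defines an automorphism $R=A^{-1}d\bar g$ of $T_X$, and on the small diagonal
\begin{equation}\label{entries}
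e_{ij}=\Big(\delta_{i1}+\frac{R^{-1}-1}n\Big)\Big(\delta_{1j}+\frac{R-1}n\Big),
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol. For $n\geq3$, the difference $e_{12}-e_{32}$ shows that $R-1\in I$. For $n=2$, the entry $e_{12}$ shows that $(R+1)(R-1)\in I$. In this case exchanging $F_1$ and $F_2$ replaces $R$ by $-R$. The eigenvalues of $R$ are constant. So unless they are $1$ and $-1$, we may assume that $R+1$ is invertible, and again $R-1\in I$.

\smallskip
\noindent\emph{Case 1: $R-1\in I$, and $R+1$ is invertible if $n=2$.}
Now $e_{nn}\in I$ as well. So the last column of $e$ is $\sum_k\xi_k\otimes p_n^*\omega_k$, with vector fields $\xi_k$ on $X^n$ and $1$-forms $\omega_k$ on $X$. If $X$ is regular the sum is empty. If $X=Y$, pullback by the \'etale map $F$ is injective, hence bijective, on vector fields. In both cases $dF_1=dF_1\circ e$ gives
\[ \partial_nF_1=\sum_kF_1^*\xi'_k\otimes p_n^*\omega_k,\qquad\xi_k'\in\HH^0(T_Y). \]
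Put $\varphi_x=F_1(-,x)\colon X^{n-1}\to Y$ and fix $x_0\in X$. Integrating this equation along a path from $x_0$ to $x$ shows that $\varphi_x=t(x)\circ\varphi_{x_0}$ for some $t(x)\in\Aut^0(Y)$, with $t=1$ if $X$ is regular.

The map $\varphi_{x_0}$ is surjective. Indeed, on the small diagonal $\partial_1F_1-\partial_2F_1=A$ if $n\geq3$, and $\partial_1F_1=A(1+R)/2$ if $n=2$. So $\Aut^0(Y)$ acts freely on the orbit of $\varphi_{x_0}$ in the scheme of morphisms, and $t$ is a morphism with $t(x_0)=1$. Its image is complete, so it generates an abelian variety $T$. Since $F_1$ is symmetric in $x_2,\ldots,x_n$ and $F$ is equivariant, we obtain
\[ F_i=t(x_1)\cdots t(x_n)\,g(x_i),\qquad g(x)=t(x)^{-1}F_1(x,x_0,\ldots,x_0). \]
As $\bar f$ preserves the cardinality of supports, $g$ is injective, hence an isomorphism.

\smallskip
\noindent\emph{Case 2: $n=2$ and $R$ has eigenvalues $1$ and $-1$.}
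Let $T_X=T_+\oplus T_-$ be the eigenbundles. By \eqref{entries}, $e_{11}$ and $e_{22}$ are the projectors onto $T_+$ and $T_-$, while $e_{12}$ and $e_{21}$ vanish on the diagonal. From $e^2=e$ we see that $e_{12}$ and $e_{21}$ lie in $\bigoplus_\pm\HH^0(T_\pm)\otimes\HH^0(T_\pm^\vee)$. A summand is non-zero only if $T_\pm$ is trivial, so restriction to the diagonal is injective on this space. Thus $e_{12}=e_{21}=0$ and
\[ \ker dF_1=p_1^*T_-\oplus p_2^*T_+. \]
Hence all maps $F_1(-,x)$ have the same Stein factorization $\pi_1\colon X\to C_1$ through a curve, and likewise all $F_1(x,-)$ factor through one map $\pi_2\colon X\to C_2$. So
\[ F(x_1,x_2)=\big(g(\pi_1x_1,\pi_2x_2),\,g(\pi_1x_2,\pi_2x_1)\big) \]
for some $g\colon C_1\times C_2\to Y$. The two components agree only if $x_1=x_2$. This shows first that $(\pi_1,\pi_2)\colon X\to C_1\times C_2$ is injective, hence an isomorphism, and then that $g$ is. Therefore $f$ is a swap followed by $g^{[2]}$.
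\end{proof}

\subsection{Proof of Theorems~\ref{thm1} and \ref{thm2}}
In Theorem~\ref{thm2} we have $b_2(Y^{[n]})\geq2$, so $m=n$ by Lemma~\ref{dimension}. The rest follows from Propositions~\ref{regular} and \ref{splitting}. This also proves Theorem~\ref{thm1} for regular surfaces. If $X$ is abelian, then $f$ is \'etale because the canonical bundle is trivial. For the other irregular surfaces apply Propositions~\ref{irregular}, \ref{etale} and \ref{splitting}. \qed

\subsection{Proof of Corollary~\ref{cor}}
Suppose that $\Aut(X)$ contains no non-zero abelian variety. Then $X$ is not abelian, and every morphism $X^{[n]}\to\Aut(X)$ is constant. We conclude by Theorem~\ref{thm1}, or by Theorem~\ref{thm2} if $X$ is K3.

Conversely, let $T\subset\Aut(X)$ be a non-zero abelian variety, written additively. By the theorem of Nishi and Matsumura \cite{Mat}, the induced homomorphism $T\to\operatorname{Alb}(X)$ has finite kernel. In particular $X$ has a vector field without zeros, so $K_X^2=c_2(X)=0$ by \cite{Bott}. By Poincar\'e reducibility there are $N\geq1$ and $t\colon X\to T$ with $t(s\cdot x)=Ns+t(x)$ for all $s\in T$. Put $\tau(Z)=\sum t(x_i)$ and $f(Z)=\tau(Z)\cdot Z$. The preimages of a point $Z'$ correspond to the solutions $s\in T$ of $(1+nN)s=\tau(Z')$. So $f$ is surjective of degree $(1+nN)^{2\dim T}>1$. \qed

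\section{Smooth images of the Hilbert scheme}\label{images}
In this section $X$ is regular and not K3, and $n\geq3$. Theorem~\ref{thm3} is contained in the following statement.

\begin{prop}\label{quotient}
Let $f\colon X^{[n]}\to M$ be a surjection onto a smooth projective variety with $f_*\ell\neq0$. Assume that $b_2(M)\geq3$, or that $b_2(M)=2$ and $\alpha^{n+1}\neq0$ for all non-zero $\alpha\in\HH^2(M,\BQ)$. Then $f$ is the quotient by a finite group of natural automorphisms acting freely.
\end{prop}

The assumptions imply that $f$ is generically finite, that $V=V_0\oplus\BQ v_1$, and that $V_0$ is not totally isotropic.

\begin{lemma}\label{delta}
The space $V$ contains $\delta$.
\end{lemma}
\begin{proof}
We have $\HH^2(X^{[n]},\BQ)=V\oplus W$ with $W=\ker f_*$. For $w=B-s\delta\in W$, the derivative $\partial_wP_X$ vanishes on $V$ by the projection formula. We evaluate it at $D_0+rv_1$ with $D_0\in V_0$. Put $\kappa=KD_1$. By Proposition~\ref{formula},
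\begin{equation}\label{polar}
0=\sum_{k=1}^n(\partial_wh_k)\Big(\frac{(D_0^2/2)^{n-k}}{(n-k)!}+O(r)\Big),
\end{equation}
where $\partial_wh_k=O(r^{2k-2})$ and
\begin{align*}
\partial_wh_1&=D_0B+r\big(D_1B-2(n-1)s\big),\\
-6\,\partial_wh_2&=3r^2sKD_0+r^3\big(KB+s(3\kappa+K^2-6\chi')\big),\\
120\,\partial_wh_3&=55r^4sKD_0+r^5\big(11KB+s(55\kappa+37K^2-120\chi')\big).
\end{align*}
Since $D_0^2\neq0$ for general $D_0$, the terms of order $0$ and $1$ in $r$ show that $\partial_wh_1$ vanishes on $V$. By a dimension count, $V$ and $W$ are orthogonal complements for the non-degenerate quadratic form $h_1$. If $s=0$ for all $w\in W$, this gives $\delta\in V$.

Suppose instead that $s\neq0$ for some $w$. The term of order $2$ in \eqref{polar} gives $K\perp V_0$. Then the terms of order $3$ and $5$ show that $\partial_wh_2$ and $\partial_wh_3$ vanish on $V$ for all $w$. The first of these says that $K$ plus a multiple of $\delta$ is orthogonal to $W$, and so lies in $V$. Thus $K-\mu D_1\in V_0$ for some $\mu$. Choose $w$ with $s=1$ and put $\kappa'=KB$. Pairing $K-\mu D_1$ with $K$ and with $B$ gives $K^2=\mu\kappa$ and $\kappa'=2(n-1)\mu$. Together with $\partial_wh_2=\partial_wh_3=0$ we obtain
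\begin{equation}\label{system}
11\kappa=27\chi'-13K^2,\quad 11\kappa'=28K^2-15\chi',\quad\kappa\kappa'=2(n-1)K^2.
\end{equation}
We show that this is impossible.

If $p_g=0$, then $(13K^2+27)(28K^2+15)=-242(n-1)K^2$. So $-K^2$ is a positive divisor of $405$, and $-K^2\equiv8\pmod{11}$. But $3$ and $5$ are squares modulo $11$, and $8$ is not.

Let $p_g>0$, so that $\chi'\geq0$. Suppose that $X$ is obtained from its minimal model by $N$ blow-ups, and let $K_0$ be the pullback of the canonical class of that model. Lemma~\ref{curves}(b) gives $\kappa\geq K_0D_1+2N$, so
\begin{equation}\label{ineq}
27\chi'\geq11K_0D_1+13K_0^2+9N.
\end{equation}
If $X$ is not of general type, the canonical bundle formula and Lemma~\ref{curves}(b) give $K_0D_1\geq3\chi'$. Then $\chi'=N=K_0D_1=0$, and $X$ is K3.

So $X$ is of general type. We claim that $18K^2\leq23\chi'$. This is clear if $K^2\leq0$. If $K^2>0$, the Hodge index theorem gives $\kappa^2\geq K^2D_1^2\geq\kappa\kappa'/2$. So $\kappa'\leq2\kappa$, which is the claim. Combined with Noether's inequality $2\chi'\leq K_0^2+2$, the claim gives $13K_0^2\leq36N+46$, hence $K_0^2\leq3N+3$. Noether's inequality and \eqref{ineq} then give
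\[ 11K_0D_1+9N\leq\tfrac12K_0^2+27\leq\tfrac32N+\tfrac{57}2 . \]
By the Hodge index theorem on the minimal model and Lemma~\ref{curves}(b), we have $(K_0D_1)^2\geq K_0^2(D_1^2+4N)\geq2+4N$. This forces $N=0$. Now $2\chi'-2\leq K^2\leq\frac{23}{18}\chi'$ leaves only $K^2=\chi'\in\{1,2\}$. In both cases $\kappa\kappa'=\frac{182}{121}(K^2)^2<4K^2$, contradicting \eqref{system}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quotient}]
By Lemma~\ref{delta}, $V$ contains $D=D_1$ and the ample class $D-\varepsilon\delta$ for small $\varepsilon>0$. So $f$ is finite. As $q(X)=0$, the semiample divisor $D$ is, up to $\BQ$-linear equivalence, the pullback of a $\BQ$-divisor on $M$. Taking norms of sections shows that the latter is semiample. It defines a contraction $M\to\bar M$ and a finite morphism $X^{(n)}\to\bar M$ as in Lemma~\ref{support}.

Let $\Gamma$ be a component of dimension $2n$ of $X^n\times_{\bar M}X^n$. Its projections $\gamma_1,\gamma_2$ to $X^n$ are finite and surjective. Let $\Theta$ be the endomorphism $\rho_*\gamma_{2*}\gamma_1^*\rho^*$ of $\HH_*(X^{(n)},\BQ)$, scaled to be the identity on $\HH_0$. It commutes with the cap product by $D$. By Lemma~\ref{support} it sends the classes of $X^{(n)}$, of the big diagonal and of the small diagonal to multiples of themselves. Comparing degrees with respect to $D$, we see that it fixes them.

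The space $\HH^4(X^{(n)},\BQ)$ is spanned by the class $\mathsf p$ induced by a point and the classes $B\cup B$ with $B\in\HH^2(X,\BQ)$. Cap the class of the locus $\{m_1x_1+\cdots+m_kx_k\}$ with the $(2k-2)$-nd power of $D$. A computation on $X^k$ shows that the resulting class $\zeta\in\HH_4$ satisfies, after scaling,
\[ \zeta\cdot\mathsf p=\frac1k\sum_i\frac1{m_i},\qquad\zeta\cdot(B\cup B)=B^2+2(k-1)\frac{(DB)^2}{D^2}. \]
So $\zeta$ is an affine function of the point $(\frac1k\sum\frac1{m_i},\,k-1)$. For our three loci these points are
\[ (1,\,n-1),\qquad\Big(1-\frac1{2(n-1)},\,n-2\Big),\qquad\Big(\frac1n,\,0\Big). \]
They are not collinear, because $n\geq3$. Hence $\Theta$ also fixes the class given by the point $(1,0)$. This is the class of the image of a \emph{slice}, by which we mean a surface in $X^n$ on which all coordinates but one are constant.

Let $\Sigma$ be a component of the image of a slice under the correspondence $\Gamma$. Since $\sum_{i\neq j}p_i^*D\cdot p_j^*D$ vanishes on slices and is non-negative on all surfaces, each of its terms vanishes on $\Sigma$. So some $p_i^*D$ has positive square on $\Sigma$, and by the Hodge index theorem the others are numerically trivial there. Thus $\Sigma$ is a slice.

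Near a general point, $\Gamma$ is therefore the graph of a biholomorphism taking slices to slices, and after permuting the factors this is a product map. It follows that $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$ for surfaces $\Gamma_i\subset X\times X$. By Lemma~\ref{support}, a point of $\Gamma$ lies over the small diagonal on one side exactly when it does on the other. This forces all $\Gamma_i$ to be the graph of one automorphism of $X$.

The general fibre of $f$ is thus an orbit of the finite group
\[ G=\{g\in\Aut(X)\mid f\circ g^{[n]}=f\}, \]
and so $M=X^{[n]}/G$. For $g\neq1$ the fixed locus of $g$ on $X^{(n)}$ has dimension at most $n<2n-2$, so $g^{[n]}$ fixes no divisor pointwise. By purity $f$ is \'etale, and $G$ acts freely.
\end{proof}

\section{The Hilbert square of an abelian surface}
For an abelian surface $J$, the subschemes in $J^{[2]}$ with sum zero form the Kummer surface $\mathrm{Km}(J)=\mathrm{Bl}_{J[2]}(J)/\pm1$. Translation gives a surjection $\mathrm{Km}(J)\times J\to J^{[2]}$.

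\begin{proof}[Proof of Proposition~\ref{example}]
Let $C_0\subset J$ be the curve of genus $2$, and let $C\subset J$ be its preimage under multiplication by $2$. This is a connected \'etale cover of $C_0$. The difference map $C\times C\to J$ is surjective. The scheme-theoretic preimage of $J[2]$ is $C\times_{C_0}C$, which is a smooth divisor. So the difference map lifts to the blow-up of $J[2]$, and induces a surjective morphism $C^{(2)}\to\mathrm{Km}(J)$. For $X=C\times C_0$ the composition
\[ X^{[2]}\to X^{(2)}\to C^{(2)}\times C_0^{(2)}\to\mathrm{Km}(J)\times J\to J^{[2]} \]
is surjective and contracts $E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BSV} A.~Bansal, S.~Sarkar, S.~Vats, \emph{Automorphisms of punctual Hilbert schemes and symmetric powers of varieties}, arXiv:2508.18059.
\bibitem{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
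\bibitem{Bea2} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds, Progr. Math. 39 (1983).
\bibitem{BOR} P.~Belmans, G.~Oberdieck, J.~V.~Rennemo, \emph{Automorphisms of Hilbert schemes of points on surfaces}, Trans. Amer. Math. Soc. 373 (2020), arXiv:1907.07064.
\bibitem{Bott} R.~Bott, \emph{Vector fields and characteristic numbers}, Michigan Math. J. 14 (1967).
\bibitem{Bri} J.~Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\BC\{x,y\}$}, Invent. Math. 41 (1977).
\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche, M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).
\bibitem{Fuj} Y.~Fujimoto, \emph{Endomorphisms of smooth projective $3$-folds with non-negative Kodaira dimension}, Publ. Res. Inst. Math. Sci. 38 (2002).
\bibitem{Gir} P.~Girardet, \emph{Automorphisms of Hilbert schemes of points on abelian surfaces}, arXiv:2407.01988.
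\bibitem{Hay} T.~Hayashi, \emph{Automorphisms of the Hilbert schemes of $n$ points of a rational surface and the anticanonical Iitaka dimension}, Geom. Dedicata 207 (2020).
\bibitem{Joh} D.~Johnson, \emph{Universal series for Hilbert schemes and strange duality}, arXiv:1708.05743.
\bibitem{Lehn} M.~Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).
\bibitem{Mat} H.~Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. 34 (1963).
\bibitem{Ogu} K.~Oguiso, \emph{On automorphisms of the punctual Hilbert schemes of K3 surfaces}, Eur. J. Math. 2 (2016).
\bibitem{Sar} S.~Sarkar, \emph{Preservation of big diagonal for automorphisms of Hilbert schemes}, arXiv:2611.25277.
\bibitem{Sas} Y.~Sasaki, \emph{Nonnatural automorphisms of the Hilbert scheme of two points of some simple abelian variety}, arXiv:2311.17452.
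\end{thebibliography}

\end{document}
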